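\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rleq}{\trianglelefteq}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Unique decomposition of conditional entropies,\\ and the case of quantum side information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conditional entropy is an additive measure of uncertainty that cannot decrease when side information is processed. Rubboli, Haapasalo and Tomamichel showed that each such quantity is an average of exponential means of R\'enyi entropies. We prove that the averaging measure is unique, so that conditional entropies correspond bijectively to probability measures on an explicit set. We establish this for side information revealed in any finite number of stages. We then show that every quantum conditional entropy is an average of entropies obeying an exponential mean law. We list exactly the values these can take on the states generated by classical and pure entangled states, where a new constraint with a threshold at order $1/2$ appears. In the quantum case, uniqueness survives for nonzero exponents and fails at exponent zero.
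\end{abstract}

\section{Introduction}

An entropy expresses how hard it is to predict a random variable. The standard examples are the R\'enyi entropies~\cite{renyi} of a finite probability vector $p$,\footnote{Logarithms are natural, all alphabets and dimensions are finite, and $v_+=\max\{v,0\}$.}
\begin{equation}
H_\alpha(p)=\frac1{1-\alpha}\log\sum_xp(x)^\alpha,\qquad \alpha\in[0,+\infty],
\end{equation}
where the orders $0$, $1$ and $+\infty$ are defined by continuity. By work of Mu \emph{et al.}~\cite{mu21} and of Gour and Tomamichel~\cite{gt}, every normalized additive function that is monotone under mixing is an average of them.

Rubboli, Haapasalo and Tomamichel~\cite{rht} solved the corresponding problem for an observer with side information $Y$. Their main theorem states that every conditional entropy is an average of the functions
\begin{equation}\label{eq:rht}
H_{t,\tau}(X|Y)=\frac1t\log\sum_yP(y)\exp\Big(t\int H_\alpha(P_{X|Y=y})\dd\tau(\alpha)\Big)
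\end{equation}
and their limits, for an explicit range of exponents $t$ and probability measures $\tau$. It does not say whether two different averages can define the same entropy, and it treats side information given as a single classical variable. We address both points. To do so, we first let the side information arrive over time.

A \emph{source with $n$ stages} is a joint distribution $P$ of $(X,Y_1,\ldots,Y_n)$, where $Y_1$ is observed first and $Y_n$ last. A channel on the side information is \emph{causal} if it factors as
\[
D(y'|y)=\prod_{k=1}^nD_k(y_k'\,|\,y_1,\ldots,y_k,y_1',\ldots,y_{k-1}').
\]

\begin{definition}[Conditional entropy]\label{def:ce}
Let $n\geq1$. A real function $\HH$ of sources with $n$ stages is a conditional entropy if it has the following properties.
\begin{enumerate}
\item \textbf{Embedding.} Outcomes of probability zero do not affect $\HH$.
\item \textbf{Conditional permutations.} $\HH$ is unchanged when $X$ is permuted in a way that depends on $Y_1,\ldots,Y_n$.
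\item \textbf{Monotonicity.} A causal channel on the side information cannot decrease $\HH$.
\item \textbf{Additivity.} $\HH(P\otimes Q)=\HH(P)+\HH(Q)$, where stage $k$ of $P\otimes Q$ consists of stage $k$ of both factors.
\item \textbf{Normalization.} A uniform bit with trivial side information has entropy $\log2$.
\end{enumerate}
\end{definition}

For $n=1$ these are the axioms of~\cite{rht}. For larger $n$ they describe an observer who must take decisions between observations. Such an observer can simulate a causal channel as the data arrive, but cannot make later data available earlier.

\smallskip

In this work, we show that conditional entropies with $n$ stages are in affine bijection with the probability measures on an explicit set $\mc E_n$ of nested exponential means (Theorem~\ref{th:main}). For $n=1$, the new statement is the uniqueness of the measure. For $n\geq2$, the existence of the measure and the parameter range are new as well.

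We then turn to quantum conditional entropies in the sense of~\cite{gwbg} (Theorem~\ref{th:quantum}). Each is an average of entropies that average over classical side information as in~\eqref{eq:rht}. On the states generated by classical states and pure entangled states, these are described by an exponent and two probability measures, and we find the exact range of such triples. In particular, every classical conditional entropy has a quantum extension. We also show that the quantum analogue of our uniqueness theorem is false, and that the failure is confined to $t=0$. We do not obtain formulas for the quantum entropies on all mixed states.

\smallskip

The existence of a representing measure is derived from a theorem of Fritz~\cite{fritz}, following~\cite{mu21,haapasalo,rht}. Extremality at nonzero exponents also follows from the general results of Haapasalo~\cite{haapasalo}. Uniqueness is known for monotone additive statistics~\cite{mu24}, for classical multivariate divergences~\cite{bals}, and for quantum R\'enyi divergences of a fixed order different from one, which Roy~\cite{roy} has characterised on faithful states. Like~\cite{haapasalo,roy}, we probe the representing measure with mixtures. We use exponentially small weights, and these produce a lattice of test functions. This gives uniqueness and the necessary parameter conditions together, so the results of~\cite{rht} on conditional entropies are recovered and not assumed. For quantum conditional entropies, a sharp parameter range was previously known within a three-parameter family~\cite{rgt,gbt}.

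Section~\ref{sec:ent} recalls the case without side information, and Section~\ref{sec:theories} sets up a framework in which stages are added one at a time. The parameter conditions are shown to be sufficient in Section~\ref{sec:suff} and necessary in Section~\ref{sec:nec}. Sections~\ref{sec:classical} and~\ref{sec:quantum} contain the classical and quantum characterisations.

\section{The set of entropies}\label{sec:ent}

For a probability vector $\lambda$, from which we always discard zero entries, and a real vector $v$, the \emph{exponential mean} is
\begin{equation}
m_t(\lambda;v_i)=\frac1t\log\sum_i\lambda_ie^{tv_i}.
\end{equation}
At $t=-\infty,0,+\infty$ it is the minimum, the ordinary mean and the maximum. It is jointly continuous and nondecreasing in $t\in[-\infty,+\infty]$ and $v$, and strictly increasing in $t$ unless $v$ is constant. A mean over a joint distribution is the mean of the conditional means, and the mean of an independent sum is the sum of the means. With the convention $1/(\pm\infty)=0$, the Gibbs variational principle reads
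\begin{equation}\label{eq:gibbs}
m_t(\lambda;v_i)=\begin{cases}\max_q\big[q\cdot v-\frac1tD_1(q\|\lambda)\big],&t>0,\\[2pt]
\min_q\big[q\cdot v-\frac1tD_1(q\|\lambda)\big],&t<0.\end{cases}
\end{equation}
Here $q$ ranges over probability vectors, and $D_\gamma$ denotes the R\'enyi divergence of order $\gamma$. Our starting point is the following known result.

\begin{proposition}[{\cite{mu21,gt}; see \cite[Section II]{rht}}]\label{prop:base}
Let $\HH$ be a real function of probability vectors that is invariant under relabeling and embedding, nondecreasing under doubly stochastic matrices, additive, and equal to $\log2$ on a uniform bit. Then $\HH$ equals $\HH_\tau:=\int H_\alpha\dd\tau(\alpha)$ for some probability measure $\tau$ on $[0,+\infty]$.
\end{proposition}

We also need to know how R\'enyi entropies behave under mixtures. The next lemma expresses the monotonicity and the chain rule of Arimoto's conditional entropy; see~\cite{fb}.

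\begin{lemma}\label{lem:arimoto}
Let $p=\sum_{i=1}^k\lambda_ip_i$ and $t=1/\alpha-1$. Then
\begin{equation}
m_t\big(\lambda;H_\alpha(p_i)\big)\leq H_\alpha(p)\leq m_t\big(\lambda;H_\alpha(p_i)\big)+\log k .
\end{equation}
\end{lemma}
\begin{proof}
We have $e^{tH_\alpha(p)}=\|p\|_\alpha$. For $0<\alpha<1$, the reverse Minkowski inequality and the subadditivity and concavity of $v\mapsto v^\alpha$ give
\[
\Big(\sum_i\lambda_i\|p_i\|_\alpha\Big)^\alpha\leq\|p\|_\alpha^\alpha\leq\sum_i\lambda_i^\alpha\|p_i\|_\alpha^\alpha\leq k^{1-\alpha}\Big(\sum_i\lambda_i\|p_i\|_\alpha\Big)^\alpha .
\]
For $1<\alpha<\infty$ all three inequalities are reversed and $t<0$. The remaining orders follow by continuity.
\end{proof}

\section{Theories of uncertainty and their semirings}\label{sec:theories}

In this section, we isolate the structure shared by classical and quantum sources. We then apply the theory of preordered semirings and describe how a stage of side information is added.

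\subsection{Definition of a theory}

\begin{definition}\label{def:theory}
A \emph{theory} is a commutative monoid $M$ with a preorder $\rleq$, an element $u$, and finite \emph{mixtures} $\bigoplus_i\lambda_ix_i\in M$, subject to the following conditions.
\begin{enumerate}
\item Mixtures obey the rules of convex combinations: terms may be reordered, equal terms merged and nested mixtures expanded, and a mixture with one term equals that term.
\item Products and mixtures are monotone in each argument.
\item\label{it:lax} $\bigoplus_i\lambda_i(zx_i)\rleq z\bigoplus_i\lambda_ix_i$.
\item\label{it:unit} $1\rleq u$, and for all $x,y$ there is $k$ with $x\rleq yu^k$.
\end{enumerate}
The theory is \emph{distributive} if the two sides in item~\ref{it:lax} are always equal.
\end{definition}

An \emph{entropy} of $M$ is a monotone function $\HH:M\to\R$ with $\HH(xy)=\HH(x)+\HH(y)$ and $\HH(u)=\log2$. By item~\ref{it:unit} and Tychonoff's theorem, the entropies form a compact convex set under pointwise convergence. We call $\HH$ \emph{$t$-concave} if
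\begin{equation}\label{eq:concave}
\HH\Big(\bigoplus_i\lambda_ix_i\Big)\geq m_t\big(\lambda;\HH(x_i)\big)
\end{equation}
for all mixtures. If equality always holds, we call $\HH$ \emph{exponential} with \emph{exponent} $t$.

\begin{definition}\label{def:gen}
A \emph{generating family} for $M$ is a compact set $K$ of entropies with a continuous function $\theta:K\to[-\infty,+\infty]$ such that
\begin{enumerate}[(a)]
\item every entropy equals $\HH_\nu:=\int_K\Gamma\dd\nu(\Gamma)$ for some Radon probability measure $\nu$;
\item every $\Gamma\in K$ is $\theta(\Gamma)$-concave, and for mixtures of two terms the two sides of~\eqref{eq:concave} then differ by at most $\log2$.
\end{enumerate}
\end{definition}

The basic example is the theory $M_0$ of finitely supported nonincreasing probability sequences. The product is the sorted tensor product, mixtures are entrywise convex combinations, $u=(1/2,1/2)$, and $p\rleq q$ means that $p$ majorizes $q$. Item~\ref{it:lax} holds because a sum of sorted vectors majorizes the sum of any rearrangements of them~\cite{moa}. By Proposition~\ref{prop:base} and Lemma~\ref{lem:arimoto},
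\begin{equation}
K_0=\{H_\alpha:\alpha\in[0,+\infty]\},\qquad\theta(H_\alpha)=1/\alpha-1,
\end{equation}
is a generating family for $M_0$.

\subsection{The Vergleichsstellensatz and exponential entropies}

We use the terminology of~\cite[Section III]{rht}. An element $u\trianglerighteq1$ of a preordered semiring is power universal if $a\rleq b$ implies $b\rleq au^k$ for some $k$. The tropical reals $\mathbb{TR}_+$ are $\R_+$ with the maximum as addition, and the superscript op reverses the order. A derivation at a homomorphism $\|\cdot\|$ is an additive real function with $\Delta(ab)=\Delta(a)\|b\|+\|a\|\Delta(b)$.

\begin{theorem}[{\cite[Theorem 8.6]{fritz}, in the form used in~\cite{rht}}]\label{th:fritz}
Let $S$ be a zerosumfree preordered semidomain with a power universal element $u$. Let $\|\cdot\|:S\to\R_+$ be a surjective homomorphism with trivial kernel whose level sets are the classes of the equivalence relation generated by $\rleq$. Let $b$ be power universal and $\|a\|=\|b\|$. Suppose that
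\begin{enumerate}[(i)]
\item $\Phi(a)$ is strictly below $\Phi(b)$ for every monotone homomorphism $\Phi$ into $\R_+$, $\R_+^{\rm op}$, $\mathbb{TR}_+$ or $\mathbb{TR}_+^{\rm op}$ that has trivial kernel and is nondegenerate, that is, separates some comparable pair;
\item $\Delta(a)<\Delta(b)$ for every monotone derivation at $\|\cdot\|$ with $\Delta(u)=1$.
\end{enumerate}
Then $a^N\rleq b^N$ for all large $N$.
\end{theorem}

For $x\in M$, we write $\ev_x$ for the function $\Gamma\mapsto\Gamma(x)$.

\begin{proposition}\label{prop:exist}
In a distributive theory, the exponential entropies with their exponents form a generating family.
\end{proposition}
\begin{proof}
Let $K$ be the set of exponential entropies. The pairs $(t,\Gamma)$ with equality in~\eqref{eq:concave} form a compact set, and $t$ is determined by $\Gamma(\frac121\oplus\frac12u)$. Hence $K$ is compact and the exponent is continuous on it. It remains to prove property~(a).

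\smallskip\noindent\textbf{Step 1: The semiring.} Let $S=\{0\}\cup(\R_{>0}\times M)$, with
\[
(a,x)(b,y)=(ab,xy),\qquad(a,x)+(b,y)=\Big(a+b,\tfrac a{a+b}x\oplus\tfrac b{a+b}y\Big),\qquad\|(a,x)\|=a .
\]
Put $(a,x)\rleq(b,y)$ if $a=b$ and $x\rleq y$, and let $0$ be comparable only with itself. By Definition~\ref{def:theory} and distributivity, $S$ meets the hypotheses of Theorem~\ref{th:fritz}, and $(1,y)$ is power universal whenever $u\rleq y$.

\smallskip\noindent\textbf{Step 2: Homomorphisms and derivations.} Let $\Phi$ be as in~(i) and put $\varphi(a)=\Phi(a,1)$. With ordinary addition, $\varphi$ is additive and positive, so $\varphi(a)=a$. With tropical addition, $\varphi$ is nondecreasing and $\varphi(2a)=\varphi(a)$, so $\varphi=1$. Nondegeneracy and item~\ref{it:unit} give $\Phi(1,u)\neq1$. Thus $\log\Phi(1,\cdot)$, rescaled to take the value $\log2$ at $u$, lies in $K$. Its exponent is finite and nonzero in the first case and infinite in the second.

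For $\Delta$ as in~(ii), we have $\Delta(a,x)=a\Delta(1,x)+\Delta(a,1)$. The last term is additive in $a$ and vanishes at $a=1$. Hence $(\log2)\Delta(1,\cdot)$ lies in $K$, with exponent zero.

\smallskip\noindent\textbf{Step 3: The measure.} Let $\HH$ be an entropy and suppose that $\ev_x<\ev_y$ on $K$. After multiplying $x$ and $y$ by a power of $u$, we may assume $u\rleq y$. Theorem~\ref{th:fritz} then gives $\HH(x)\leq\HH(y)$. If only $\ev_x\leq\ev_y$, we apply this to $x^N$ and $y^Nu$ and let $N\to\infty$, with the same conclusion. Therefore
\[
(\ev_x-\ev_y)/\ell\longmapsto\big(\HH(x)-\HH(y)\big)/\ell,\qquad x,y\in M,\ \ell\in\mathbb N,
\]
is a well-defined positive functional on a rational subspace of $C(K)$. It fixes the constant $\log2$, so it has norm one. By continuity and the Hahn--Banach theorem, it extends to a functional on $C(K)$ of norm one that fixes constants. The Riesz representation theorem provides $\nu$.
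\end{proof}

\subsection{Adding a stage of side information}

Given a theory $M$, let $M^+$ be the set of finitely supported probability measures $\sum_i\lambda_i\delta_{x_i}$ on $M$. Its product is convolution, its mixtures are convex combinations of measures, and its distinguished element is $\delta_u$. We put $\sum_i\lambda_i\delta_{x_i}\rleq\sum_j\lambda'_j\delta_{y_j}$ if there is a coupling $\pi$ of $\lambda$ and $\lambda'$ with
\begin{equation}\label{eq:coupling}
\bigoplus_i\pi(i|j)\,x_i\rleq y_j\qquad\text{for all }j .
\end{equation}
This condition is unaffected if equal atoms are merged or split, since couplings can be merged or split proportionally. Iterated distributions of this kind are the temporal lotteries of Kreps and Porteus~\cite{kp}.

\begin{lemma}\label{lem:lift}
$M^+$ is a distributive theory. Its exponential entropies with exponent $t$ are exactly the functions
\begin{equation}\label{eq:lift}
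\sum_i\lambda_i\delta_{x_i}\longmapsto m_t\big(\lambda;\HH(x_i)\big),
\end{equation}
where $\HH$ is a $t$-concave entropy of $M$.
\end{lemma}
\begin{proof}
Composing couplings shows that the relation is transitive, and mixing couplings shows that mixtures are monotone. Products are monotone by item~\ref{it:lax} for $M$. For item~\ref{it:unit}, choose $k$ with $x_i\rleq y_ju^k$ for all $i,j$ and use the product coupling. Convolution is bilinear, so $M^+$ is distributive.

An exponential entropy $\Gamma$ has the form~\eqref{eq:lift} with $\HH(x)=\Gamma(\delta_x)$. This $\HH$ is an entropy, and it is $t$-concave because $\sum_i\lambda_i\delta_{x_i}\rleq\delta_x$ for $x=\bigoplus_i\lambda_ix_i$. Conversely, \eqref{eq:lift} is additive, normalized and exponential. If $\HH$ is $t$-concave, then~\eqref{eq:coupling} gives $m_t(\pi(\cdot|j);\HH(x_i))\leq\HH(y_j)$. Taking the exponential mean over $j$ proves monotonicity.
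\end{proof}

Let $M_n=M_{n-1}^+$. To a source $P$ with $n$ stages we assign an element $[P]\in M_n$. For $n=0$ it is the sorted vector. For $n\geq1$ it is $\sum_yP_{Y_1}(y)\delta_{[P_y]}$, where $P_y$ is the source with $n-1$ stages obtained by conditioning on $Y_1=y$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:ident}
Composition with $P\mapsto[P]$ is a bijection from the entropies of $M_n$ onto the conditional entropies with $n$ stages.
\end{lemma}

\section{Sufficient conditions for the parameters}\label{sec:suff}

By Lemma~\ref{lem:lift}, we need to decide when an entropy is $t$-concave. In this section and the next, $M$ is any theory with a generating family $(K,\theta)$. We denote by $K^-$, $K^0$ and $K^+$ the sets on which $\theta$ is negative, zero and positive. We put $r=1/\theta$, with $r=+\infty$ on $K^0$.

\begin{definition}\label{def:adm}
Let $t\in[-\infty,+\infty]$ and let $\nu$ be a Radon probability measure on $K$. The pair $(t,\nu)$ is \emph{admissible} if one of the following holds.
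\begin{enumerate}[label=(A\arabic*)]
\item $t\leq0$ and $\nu(K^-)=0$.
\item $t>0$, $\nu(K^-)=0$, and $\int r\dd\nu\leq1/t$.
\item $t<0$, the restriction of $\nu$ to $K^-$ is a single atom, and $\int r\dd\nu\leq1/t$.
\end{enumerate}
\end{definition}

On $K_0$ we have $r=\alpha/(1-\alpha)$, and these become the conditions found in~\cite{rht}.

\begin{proposition}\label{prop:suff}
If $(t,\nu)$ is admissible, then $\HH_\nu$ is $t$-concave.
\end{proposition}
\begin{proof}
Fix a mixture $\bigoplus_i\lambda_ix_i$, and put $v_i=\HH_\nu(x_i)$. Each $\Gamma\in K$ is $\theta(\Gamma)$-concave, so it suffices to show that
\[
I:=\int m_{\theta(\Gamma)}\big(\lambda;\Gamma(x_i)\big)\dd\nu(\Gamma)\geq m_t(\lambda;v_i).
\]
In case (A1), monotonicity in the exponent gives $I\geq m_0(\lambda;v_i)\geq m_t(\lambda;v_i)$.

In the other two cases, $r$ is integrable and $\nu(K^0)=0$. In case (A2), let $q$ attain the maximum in~\eqref{eq:gibbs} for $m_t(\lambda;v_i)$. In case (A3), let $q$ attain the minimum for $m_{\theta(\Gamma_*)}(\lambda;\Gamma_*(x_i))$, where $\Gamma_*$ is the atom in $K^-$. In both cases,
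\[
m_{\theta(\Gamma)}\big(\lambda;\Gamma(x_i)\big)\geq\sum_iq_i\Gamma(x_i)-r(\Gamma)D_1(q\|\lambda)
\]
for $\nu$-almost every $\Gamma$. Integration yields $I\geq q\cdot v-\frac1tD_1(q\|\lambda)$. By~\eqref{eq:gibbs}, this equals $m_t(\lambda;v_i)$ in case (A2), and is at least $m_t(\lambda;v_i)$ in case (A3).
\end{proof}

\section{Necessary conditions for the parameters}\label{sec:nec}

In this section, we prove the converse of Proposition~\ref{prop:suff}, and obtain uniqueness along the way.

\smallskip\noindent\textbf{Proof idea.} When high powers of two elements are mixed with an exponentially small weight, exponential means turn into maxima on $K^+$ and minima on $K^-$. The functions on $K$ that can be approximated by differences of evaluations are therefore closed under a lattice operation. This makes every continuous function vanishing on $K^0$ available as a test function.

\subsection{Test functions and uniqueness}

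Let $\mc V\subseteq C(K)$ be the uniform closure of the functions $(\ev_x-\ev_y)/\ell$. It is a real vector space that contains the constants and separates points. Define
\begin{equation}
T_t(v)=\begin{cases}\max\{0,v-1/t\},&t>0,\\0,&t=0,\\\min\{0,v-1/t\},&t<0,\end{cases}
\qquad\quad(Tf)(\Gamma)=T_{\theta(\Gamma)}\big(f(\Gamma)\big).
\end{equation}

\begin{lemma}\label{lem:T}
If $f\in\mc V$, then $Tf\in\mc V$. If moreover $\HH_\nu$ is $t$-concave, then
\begin{equation}\label{eq:jensen}
\int Tf\dd\nu\geq T_t\Big(\int f\dd\nu\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda^N=(1,e^{-N})/(1+e^{-N})$ and
\[
\phi_N(t,v)=\frac1N\,m_t\big(\lambda^N;(0,Nv)\big)=\frac1{Nt}\log\frac{1+e^{N(tv-1)}}{1+e^{-N}} .
\]
We claim that, for $c>0$, $|v|\leq c$ and all $t\in[-\infty,+\infty]$,
\begin{equation}\label{eq:uniform}
|\phi_N(t,v)-T_t(v)|\leq(c\log2)/N .
\end{equation}
For finite $t\neq0$ we have $T_t(v)=(tv-1)_+/t$, so the error is at most $(\log2)/(N|t|)$. For infinite $t$ it vanishes. This proves the claim for $|t|\geq1/c$. For $|t|\leq1/c$ we have $T_t(v)=0$, while $\phi_N(t,v)$ lies between its values at $t=\pm1/c$. So~\eqref{eq:uniform} holds there too.

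Each $T_t$ is $1$-Lipschitz, so we may assume $f=(\ev_x-\ev_y)/\ell$. For $N=j\ell$, let $z_j$ be the mixture of $y^j$ and $x^j$ with weights $\lambda^N$, and put $f_j=(\ev_{z_j}-\ev_{y^j})/N\in\mc V$. By Definition~\ref{def:gen}(b),
\[
\big|f_j(\Gamma)-\phi_N\big(\theta(\Gamma),f(\Gamma)\big)\big|\leq(\log2)/N .
\]
Hence $f_j\to Tf$ uniformly, and $Tf\in\mc V$. Applying $t$-concavity to $z_j$ gives $\int f_j\dd\nu\geq\phi_N(t,\int f\dd\nu)$, and~\eqref{eq:jensen} follows as $j\to\infty$.
\end{proof}

\begin{proposition}\label{prop:unique}
The space $\mc V$ contains every continuous function that vanishes on $K^0$. Consequently, $\HH_\nu$ determines the restriction of $\nu$ to $K\setminus K^0$.
\end{proposition}
\begin{proof}
The set $K^*=K\setminus K^0$ is open, and the sign $s$ of $\theta$ is continuous on it. Let $\mc W$ be the closed subspace of those $g\in C_0(K^*)$ for which $sg$, extended by zero, lies in $\mc V$. For $f\in\mc V$ and $a>0$, we have on $K^*$
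\begin{equation}\label{eq:cut}
s\,aT(f/a)=(sf-a|r|)_+ .
\end{equation}
This function has compact support in $K^*$, because $|r|\to\infty$ near $K^0$. By Lemma~\ref{lem:T}, it belongs to $\mc W$.

Taking $f=sg$ with $g\in\mc W$ gives $(g-a|r|)_+\in\mc W$. Since $r$ is bounded on compact subsets of $K^*$, these functions converge uniformly to $g_+$ as $a\to0$. Thus $\mc W$ is a vector lattice.

Given $\Gamma\in K^*$ and any other $\Gamma'\in K$, choose $f\in\mc V$ with $f(\Gamma)=s(\Gamma)$ and $f(\Gamma')=0$. (If $K=\{\Gamma\}$, take $f$ constant.) For small $a$, the function~\eqref{eq:cut} is positive at $\Gamma$ and zero at $\Gamma'$. So $\mc W$ interpolates arbitrary values at any one or two points of $K^*$. The lattice form of the Stone--Weierstrass theorem, applied on the one-point compactification of $K^*$, gives $\mc W=C_0(K^*)$.

Finally, $\HH_\nu$ determines $\int f\dd\nu$ for all $f\in\mc V$, and hence for all $f\in C_0(K^*)$.
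\end{proof}

\subsection{The parameter conditions}

\begin{proposition}\label{prop:nec}
If $\HH_\nu$ is $t$-concave, then $(t,\nu)$ is admissible.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:unique}, inequality~\eqref{eq:jensen} holds for all continuous $f$ that are constant on $K^0$. One such function is $f_L=\min\{|r|,L\}$, where $L>0$. Note that $Tf_L=0$.

\smallskip\noindent\textbf{Case 1: $t\geq0$.} The right-hand side of~\eqref{eq:jensen} is nonnegative. If $\nu(K^-)>0$, we can choose $f$ with compact support in $K^-$ such that $f<r$ on a subset of $K^-$ of positive measure. The left-hand side is then negative, a contradiction. So $\nu(K^-)=0$, which is (A1) if $t=0$. If $t>0$, then~\eqref{eq:jensen} for $f_L$ gives $\int f_L\dd\nu\leq1/t$. Letting $L\to\infty$ yields (A2).

\smallskip\noindent\textbf{Case 2: $t<0$.} If $\nu(K^-)=0$, then (A1) holds. Otherwise, let $\Gamma_*\in K^-$ lie in the support of $\nu$. Consider $f=f_L+g$, where $g$ has compact support in $K^-$ and $f(\Gamma_*)<r(\Gamma_*)$. Then $Tf\leq0$ everywhere and $Tf<0$ near $\Gamma_*$. Both sides of~\eqref{eq:jensen} are therefore negative, and the inequality becomes $\int(f-Tf)\dd\nu\leq1/t$. Explicitly,
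\begin{equation}\label{eq:neg}
\int_{K\setminus K^-}f_L\dd\nu+\int_{K^-}\max\{f,r\}\dd\nu\leq\frac1t .
\end{equation}
Suppose that the support of $\nu$ had a second point in $K^-$. Adding to $g$ a large multiple of a nonnegative bump at that point, vanishing at $\Gamma_*$, would violate~\eqref{eq:neg}. Hence the restriction of $\nu$ to $K^-$ is an atom at $\Gamma_*$, and the second integral equals $\nu(\{\Gamma_*\})r(\Gamma_*)$. Letting $L\to\infty$ yields (A3).
\end{proof}

\section{The set of conditional entropies}\label{sec:classical}

In this section, we prove the classical characterisation and relate it to earlier definitions.

\subsection{The general form of conditional entropies}

\begin{definition}\label{def:E}
Let $\mc E_0=K_0$, with $\theta(H_\alpha)=1/\alpha-1$. For $n\geq1$, $t\in[-\infty,+\infty]$ and a Borel probability measure $\nu$ on $\mc E_{n-1}$, put
\begin{equation}
H_{t,\nu}(P)=m_t\Big(P_{Y_1};\int\Gamma(P_y)\dd\nu(\Gamma)\Big),\qquad\theta(H_{t,\nu})=t .
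\end{equation}
The set $\mc E_n$ consists of the $H_{t,\nu}$ for which $(t,\nu)$ is admissible and, if $t=0$, $\nu$ is a point mass. It carries the topology of pointwise convergence.
\end{definition}

\begin{theorem}[Unique decomposition of conditional entropies]\label{th:main}
For every $n\geq1$, the map
\begin{equation}
\mu\longmapsto\int_{\mc E_n}\Gamma\dd\mu(\Gamma)
\end{equation}
is a bijection from the Borel probability measures on $\mc E_n$ onto the conditional entropies with $n$ stages. Distinct parameters $(t,\nu)$ give distinct elements of $\mc E_n$, and $\mc E_n$ is the set of extreme points.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ident}, we may work with the entropies of $M_n$. For $n\geq1$, let $K_n$ be the generating family of exponential entropies given by Proposition~\ref{prop:exist}. We show by induction on $n\geq0$ that $K_n$ is metrizable, that $\mc E_n$ is a Borel subset of $K_n$, and that every entropy has exactly one representing measure on $\mc E_n$. Metrizability ensures that all Borel probability measures are Radon.

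For $n=0$, existence is Proposition~\ref{prop:base}. Uniqueness follows from Proposition~\ref{prop:unique}, because $K_0^0$ is the single point $H_1$.

Let $n\geq1$. By Lemma~\ref{lem:lift} and Propositions~\ref{prop:suff} and~\ref{prop:nec}, $K_n$ consists of the $H_{t,\nu}$ with $(t,\nu)$ admissible and $\nu$ a measure on $K_{n-1}$. Admissibility is equivalent to $t$-concavity and is thus a closed condition. So $K_n$ is a continuous Hausdorff image of a compact metrizable space, and is metrizable. By induction, we may take $\nu$ to be carried by $\mc E_{n-1}$, and then $H_{t,\nu}$ determines both $t$ and $\nu$.

The map $\iota:\Gamma\mapsto H_{0,\delta_\Gamma}$ embeds the compact set $K_{n-1}\setminus K_{n-1}^-$ homeomorphically in $K_n^0$. Hence
\[
\mc E_n=(K_n\setminus K_n^0)\,\cup\,\iota\big(\mc E_{n-1}\setminus K_{n-1}^-\big)
\]
is a Borel set.

Now let $\HH$ be an entropy, represented by a measure $\mu$ on $K_n$. By Proposition~\ref{prop:unique}, $\HH$ determines $\mu$ outside $K_n^0$. It therefore determines the remainder $\int_{K_n^0}\Gamma\dd\mu$. Unless the remainder vanishes, it is a positive multiple of an exponential entropy with exponent zero. That entropy is
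\[
H_{0,\nu}=\int\iota(\Gamma)\dd\nu(\Gamma)
\]
for exactly one $\nu$ on $\mc E_{n-1}\setminus K_{n-1}^-$. So the remainder has exactly one representing measure on $\mc E_n\cap K_n^0$, which completes the induction.

Every average of entropies is an entropy, so the map is an affine bijection. Its extreme values are the images of the point masses.
\end{proof}

\subsection{Relation to entropies in the literature}

The set $\mc E_1$ consists of the four families $H_{t,\tau}$, $H_{-\infty,\tau}$, $H_{0,\alpha}$ and $H_{+\infty,0}$ of~\cite{rht}. Theorem~\ref{th:main} shows that there are no linear relations among them. It also shows that a signed average of them is a conditional entropy only if its negative part vanishes.

A pair $(t,\delta_\Gamma)$ is admissible exactly when $t\leq\theta(\Gamma)$. For example, the function
\[
\frac1{t_1}\log\sum_{y_1}P(y_1)\Big(\sum_{y_2}P(y_2|y_1)\,e^{t_2H_\alpha(P_{X|y_1,y_2})}\Big)^{t_1/t_2}
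\]
is a conditional entropy with two stages if and only if $t_1\leq t_2\leq1/\alpha-1$.

The theorem also classifies the entropies of classical channels studied in~\cite{channels}. These are the additive, normalized, embedding-invariant functions of a channel $N(x|z)$ that cannot decrease when $N$ is replaced by
\[
N'(\cdot|z')=\sum_z\lambda(z|z')S_{zz'}N(\cdot|z),
\]
with $\lambda$ stochastic and each $S_{zz'}$ doubly stochastic.

\begin{corollary}
The channel entropies are exactly the functions $\int\min_z\HH_\tau(N(\cdot|z))\dd\mu(\tau)$, where $\mu$ is a probability measure on the set of $\tau$ with $(-\infty,\tau)$ admissible. The measure $\mu$ is unique. In particular, each R\'enyi entropy has exactly one extension to channels.
\end{corollary}
\begin{proof}
These functions are channel entropies by Proposition~\ref{prop:suff}. Conversely, evaluating a channel entropy on $P_{X|Y}$, restricted to the support of $P_Y$, gives a conditional entropy. Let $\mu$ be its measure. The channel with columns $(1,0)$ and $(1/2,1/2)$ is interconvertible with its first column, and so has entropy zero. On the corresponding source, an element of $\mc E_1$ is positive unless its exponent is $-\infty$. Hence $\mu$ is carried by that exponent.

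If the restriction to single columns is $H_\alpha$, then $\int\tau\dd\mu(\tau)=\delta_\alpha$. This forces $\tau=\delta_\alpha$ almost surely, and $(-\infty,\delta_\alpha)$ is admissible.
\end{proof}

For the Shannon entropy, the last statement was proved in~\cite{channels}.

\section{The set of quantum conditional entropies}\label{sec:quantum}

In this section, both the source $A$ and the side information $B$ are quantum. Following~\cite{gwbg}, a channel $\mc N:AB\to AB'$ is \emph{conditionally mixing} if there is a channel $\mc T:B\to B'$ with
\begin{equation}\label{eq:cm}
\Tr_A\circ\,\mc N=\mc T\circ\Tr_A,\qquad\mc N(1_A\otimes\sigma)=1_A\otimes\mc T(\sigma)\quad\text{for all }\sigma .
\end{equation}
A \emph{quantum conditional entropy} is a real function of bipartite states that is invariant under isometries on $A$, nondecreasing under conditionally mixing channels, additive, and equal to $\log2$ on a maximally mixed qubit $u$ with trivial $B$.

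\subsection{The quantum theory and some of its properties}

Write $\rho\rleq\sigma$ if a conditionally mixing channel maps $\rho$ to $\sigma$ after their $A$ systems are embedded in a common space. Conditionally mixing channels are closed under composition, tensor products and control by a classical part of $B$. Channels with the same $\mc T$ can also be applied \emph{blockwise}: pinch $A$ into orthogonal blocks and apply one channel to each. Using $\mathrm{id}\otimes\mc T$ on an extra block, we can thus always enlarge $A$. Hence $\rleq$ is a preorder.

Let $M_{\rm q}$ be the set of states modulo mutual convertibility, with the tensor product and the mixtures $\bigoplus_i\lambda_i\rho_i=\sum_i\lambda_i\rho_i\otimes|i\rangle\langle i|$, where the record $i$ belongs to $B$. This is a distributive theory, and its entropies are the quantum conditional entropies. Only item~\ref{it:unit} of Definition~\ref{def:theory} needs an argument.

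Let $k\geq1$ and $2^k\geq|A|$. Depolarizing gives $1\rleq u$ and $\rho\rleq u^k$. The standard inequality $\rho\leq|A|\,1\otimes\rho_B$ shows that $\omega=\rho\otimes u^{\otimes k}$ satisfies $\omega\leq1\otimes\rho_B$. So the map
\[
X\longmapsto X_{00}\,\omega+(\Tr X-X_{00})\,\frac{1\otimes\rho_B-\omega}{2^k|A|-1},
\]
whose input has trivial side information, is conditionally mixing. Therefore
\begin{equation}\label{eq:prepare}
1\rleq\rho u^k ,
\end{equation}
and item~\ref{it:unit} follows.

\begin{lemma}[Filtering]\label{lem:filter}
Let $\mc N$ and $\mc T$ be completely positive maps satisfying~\eqref{eq:cm}, and let $W=\mc T^\dagger(1)$. Then $W^{1/2}\rho W^{1/2}$ and $\mc N(\rho)$ have the same trace $c$. If $c>0$, then $W^{1/2}\rho W^{1/2}/c\rleq\mc N(\rho)/c$.
\end{lemma}
\begin{proof}
We have $\mc N^\dagger(1)=1_A\otimes W$. Restrict $B$ to the support of $W$ and precede both maps by $X\mapsto W^{-1/2}XW^{-1/2}$. The resulting maps preserve the trace and satisfy~\eqref{eq:cm}, and the first sends $W^{1/2}\rho W^{1/2}$ to $\mc N(\rho)$.
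\end{proof}

For a state $\rho_{AB}$ with purification $\psi_{ABC}$, let $\rho^*=\psi_{AC}$, with $C$ as side information.

\begin{lemma}[Duality]\label{lem:dual}
If $\rho\rleq\sigma$, then $\sigma^*\rleq\rho^*$.
\end{lemma}
\begin{proof}
Let $\sigma=\mc N(\rho)$, and let $V=\sum_i|i\rangle_R\otimes V_i$ be a minimal Stinespring isometry of $\mc T$. Then $1_A\otimes V$ is a minimal dilation of $\Tr_A\circ\,\mc N$. As in~\cite{esw}, uniqueness of dilations gives an isometry $U=\sum_{e,i}U_{ei}\otimes|e\rangle\langle i|$ from $AR$ to $AE$ with
\[
\mc N(X)=\Tr_E\big[UVXV^\dagger U^\dagger\big].
\]
The maps $X\mapsto V_iXV_j^\dagger$ are linearly independent. The second identity in~\eqref{eq:cm} therefore gives $\sum_eU_{ei}U_{ej}^\dagger=\delta_{ij}1_A$. In other words, $\widetilde U=\sum_{e,i}U_{ei}^\dagger\otimes|e\rangle\langle i|$ is also an isometry.

Define $\mc R(X)=\Tr_R[U^\dagger XU]$, a trace-nonincreasing map from $AE$ to $A$. Since $UV\psi V^\dagger U^\dagger$ purifies $\sigma$, the map $\mc R\otimes\mathrm{id}_C$ sends $\sigma^*$ to $\rho^*$. The map
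\[
\mc D(\omega)=\Tr[\omega]\,1_A-\mc R(1_A\otimes\omega)
\]
from $E$ to $A$ has Choi matrix $1-\widetilde U\widetilde U^\dagger\geq0$, so it is completely positive.

It remains to complete $\mc R$ to a conditionally mixing channel. Enlarge $A$ to $A\oplus A_0$ with $|A_0|=|A|$. Send an input with diagonal blocks $X$ on $AE$ and $X_0$ on $A_0E$ to $\mc R(X)+\mc D(\Tr_{A_0}X_0)/|A|$ on $A$. This does not increase the trace, and we put the missing trace on the maximally mixed state of $A_0$. On the input $1\otimes\omega$, the $A$ block of the output is $\Tr[\omega]1_A$. Trace preservation then makes the other block $\Tr[\omega]1_{A_0}$. So~\eqref{eq:cm} holds, with $\Tr_E$ acting on the side information.
\end{proof}

For probability vectors $p$ and $q$, let $\rho_p=\diag(p)$ with trivial $B$, and let $\psi_q=\rho_q^*$ be the pure state with squared Schmidt coefficients $q$. By~\eqref{eq:prepare} with $k=1$ we have $1\rleq uu^*$, and duality gives the reverse relation. Thus
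\begin{equation}\label{eq:cancel}
uu^*=1\quad\text{in }M_{\rm q},
\end{equation}
in agreement with~\cite{gwbg}. It follows that if $\HH$ is a quantum conditional entropy, then so is $\HH^*(\rho)=-\HH(\rho^*)$. Applying Propositions~\ref{prop:base} and~\ref{prop:unique} to $\HH$ and $\HH^*$, we obtain unique probability measures $\tau$ and $\hat\tau$ on $[0,+\infty]$ with
\begin{equation}\label{eq:two}
\HH(\rho_p)=\HH_\tau(p),\qquad\HH(\psi_q)=-\HH_{\hat\tau}(q).
\end{equation}

We call the states $\bigoplus_y\lambda_y\,\rho_{p_y}\psi_{q_y}$ \emph{split}. They include all classical states and all pure states, and they form a distributive theory $M_{\rm s}\subseteq M_{\rm q}$. On a split state, an exponential entropy with exponent $t$ takes the value
\begin{equation}\label{eq:triple}
H_{t,\tau,\hat\tau}=m_t\big(\lambda;\HH_\tau(p_y)-\HH_{\hat\tau}(q_y)\big).
\end{equation}
We now determine which triples occur. Put
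\[
w(\alpha)=\max\Big\{1,\Big|\frac\alpha{1-\alpha}\Big|\Big\},
\]
which equals one on $[0,1/2]$ and at $+\infty$.

\begin{definition}\label{def:qadm}
The triple $(t,\tau,\hat\tau)$ is \emph{admissible} if $(t,\tau)$ and $(-t,\hat\tau)$ are admissible for $K_0$, if
\begin{equation}\label{eq:couple}
\int_{(1,+\infty]}(s-w)_+\dd\hat\tau\leq\int_{[0,1)}(s-w)_+\dd\tau\qquad\text{for all }s\geq1,
\end{equation}
and if~\eqref{eq:couple} also holds with $\tau$ and $\hat\tau$ exchanged.
\end{definition}

Condition~\eqref{eq:couple} is not implied by admissibility of the two pairs. For $t=1$, $\tau=\frac12\delta_0+\frac12\delta_{2/3}$ and $\hat\tau=\delta_{+\infty}$, both pairs are admissible, but~\eqref{eq:couple} fails at $s=2$.

\subsection{Sufficient conditions for the parameters}

We reduce conversions between split states to a statement about two stochastic matrices. For a stochastic matrix $L$, let
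\[
g_\alpha(L)=\inf_a\big[H_\alpha(La)-H_\alpha(a)\big],
\]
where $a$ ranges over probability vectors. This is bounded uniformly in $\alpha$.

\begin{lemma}\label{lem:gain}
On $[0,1]$, the function $g_\alpha(L)$ is nonincreasing in $\alpha$. On $(1,+\infty]$, it is a continuous, concave and nondecreasing function of $w(\alpha)\in[1,\infty)$.
\end{lemma}
\begin{proof}
Let $0<\alpha<\beta\leq1$ and $\gamma=\beta(1-\alpha)/(\beta-\alpha)\geq1$. Then
\begin{equation}\label{eq:holder}
H_\alpha(p)=\max_a\Big[H_\beta(a)-\frac\alpha{1-\alpha}D_\gamma(a\|p)\Big].
\end{equation}
For $\beta<1$, this is H\"older's inequality applied to $a^\beta=(a^\gamma p^{1-\gamma})^{\beta/\gamma}(p^\alpha)^{1-\beta/\gamma}$, with equality at $a\propto p^{\alpha/\beta}$. The case $\beta=1$ is its limit. If $a$ is optimal for $p$, then inserting $La$ in~\eqref{eq:holder} for $Lp$ and using data processing gives $H_\alpha(Lp)\geq H_\alpha(p)+g_\beta(L)$. This extends to $\alpha=0$ by continuity.

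For $\alpha>1$ we have $g_\alpha(L)=-w\,\kappa(1/w)$, where $\kappa(1-1/\alpha)=\log\|L\|_{\alpha\to\alpha}$. The function $\kappa$ is continuous on $[0,1]$, vanishes at zero, and is convex by the Riesz--Thorin theorem. Hence $w\,\kappa(1/w)$ is convex and nonincreasing in $w$.
\end{proof}

We use the sandwiched conditional R\'enyi entropies $\widetilde H^\uparrow_\alpha(\rho)=-\inf_{\sigma_B}\widetilde D_\alpha(\rho\|1\otimes\sigma_B)$ for $\alpha\in[1/2,+\infty]$. By their data processing, additivity and duality properties~\cite[Chapters 4 and 5]{book}, they are quantum conditional entropies and satisfy
\begin{equation}\label{eq:sand}
\widetilde H_\alpha^\uparrow(\rho_p\psi_q)=H_\alpha(p)-H_\beta(q),\qquad1/\alpha+1/\beta=2 .
\end{equation}
Orders related in this way have $w(\alpha)=w(\beta)$.

\begin{lemma}\label{lem:single}
Let $(t,\tau,\hat\tau)$ be admissible and let $\rho_p\psi_q\rleq\rho_{p'}\psi_{q'}$. Then
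\[
\HH_\tau(p)-\HH_{\hat\tau}(q)\leq\HH_\tau(p')-\HH_{\hat\tau}(q').
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Two stochastic matrices.} We may assume that the four vectors have full support. Let $\mc N$ and $\mc T$ implement the conversion. For a probability vector $a$ of the same length as $p$, the state $\rho_a\otimes\psi_q$ is dominated by a multiple of the input. Its image is thus dominated by a multiple of the output, and has the form $\Lambda(a)\otimes\psi_{q'}$. The diagonal of $\Lambda(a)$ is $La$ for a stochastic matrix $L$ with $Lp=p'$.

For a probability vector $b$ of the same length as $q'$, let $W'=\diag(b/q')$ on $B'$ and $W=\mc T^\dagger(W')$. Lemma~\ref{lem:filter}, applied to $W'^{1/2}\mc N(\cdot)W'^{1/2}$, shows that $W^{1/2}\psi_qW^{1/2}$ is a normalized pure state and that
\begin{equation}\label{eq:filtered}
\rho_a\otimes W^{1/2}\psi_qW^{1/2}\rleq\Lambda(a)\otimes\psi_b .
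\end{equation}
The marginal $\Tr_B[W\psi_q]$ of this pure state is linear in $b$. Its diagonal is $\hat Lb$ for a stochastic matrix $\hat L$ with $\hat Lq'=q$.

We apply~\eqref{eq:sand} to~\eqref{eq:filtered}. Passing to the diagonal of a state cannot decrease its R\'enyi entropies, so
\[
H_\alpha(a)-H_\beta(\hat Lb)\leq H_\alpha(La)-H_\beta(b).
\]
Since $a$ and $b$ are arbitrary, we obtain
\begin{equation}\label{eq:gains}
g_\alpha(L)+g_\beta(\hat L)\geq0\qquad\text{whenever }1/\alpha+1/\beta=2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: Integration.} We have to show that
\begin{equation}\label{eq:goal}
\int\big[H_\alpha(Lp)-H_\alpha(p)\big]\dd\tau(\alpha)+\int\big[H_\beta(\hat Lq')-H_\beta(q')\big]\dd\hat\tau(\beta)\geq0 .
\end{equation}
Both~\eqref{eq:gains} and~\eqref{eq:goal} are symmetric in the two matrices, so we may assume $t\geq0$. Then $\tau$ is carried by $[0,1]$.

Let $c=\lim_{\beta\downarrow1}g_\beta(\hat L)$, and write $g_\beta(\hat L)=c-G(w(\beta))$ for $\beta>1$. By Lemma~\ref{lem:gain}, $G$ is continuous and convex on $[1,\infty)$ and decreases to zero. Continuity of $H_\beta$ in $\beta$ gives $g_1(\hat L)\geq c$, so $g_\beta(\hat L)\geq c$ for all $\beta\leq1$.

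By~\eqref{eq:gains}, we have $g_\alpha(L)\geq G(w(\alpha))-c$ for $1/2\leq\alpha<1$. Lemma~\ref{lem:gain} extends this bound to $\alpha<1/2$, and continuity gives $g_1(L)\geq-c$. The left-hand side of~\eqref{eq:goal} is therefore at least
\[
\int_{[0,1)}G(w)\dd\tau-\int_{(1,+\infty]}G(w)\dd\hat\tau .
\]
This is nonnegative by~\eqref{eq:couple}, because $G(w)=\int_{(1,\infty)}(s-w)_+\,G''(\mathrm ds)$ with a positive measure $G''$.
\end{proof}

\begin{proposition}\label{prop:qsuff}
If $(t,\tau,\hat\tau)$ is admissible, then~\eqref{eq:triple} defines an exponential entropy of $M_{\rm s}$.
\end{proposition}
\begin{proof}
It suffices to prove monotonicity, which also shows that~\eqref{eq:triple} is well defined. Let $\mc N$ map $\bigoplus_y\lambda_y\rho_{p_y}\psi_{q_y}$ to $\bigoplus_z\lambda'_z\rho_{p'_z}\psi_{q'_z}$. Fixing the input record $y$ and projecting on the output record $z$ gives completely positive maps $\mc N_{yz}$ and $\mc T_{yz}$ that satisfy~\eqref{eq:cm}. The operators $W_{yz}=\mc T_{yz}^\dagger(1)$ sum over $z$ to the identity, and $\pi(y,z)=\lambda_y\Tr[W_{yz}\psi_{q_y}]$ is a coupling of $\lambda$ and $\lambda'$.

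Let $\pi(y,z)>0$. Filtering $\psi_{q_y}$ by $W_{yz}^{1/2}$ and normalizing gives a pure state with some Schmidt vector $q_{yz}$. The normalized output of the branch is dominated by a multiple of $\rho_{p'_z}\otimes\psi_{q'_z}$, so it has the form $\omega_{yz}\otimes\psi_{q'_z}$. Let $p_{yz}$ be the spectrum of $\omega_{yz}$. By Lemma~\ref{lem:filter},
\[
\rho_{p_y}\psi_{q_{yz}}\rleq\rho_{p_{yz}}\psi_{q'_z}.
\]

The $A$ marginals of the filtered states average over $z$ to $\diag(q_y)$, and the states $\omega_{yz}$ average over $y$ to $\diag(p'_z)$. The spectrum of an average is majorized by the average of the sorted spectra~\cite{moa}. Proposition~\ref{prop:suff} therefore gives
\[
\HH_{\hat\tau}(q_y)\geq m_{-t}\big(\pi(\cdot|y);\HH_{\hat\tau}(q_{yz})\big),\qquad
\HH_\tau(p'_z)\geq m_t\big(\pi(\cdot|z);\HH_\tau(p_{yz})\big).
\]
Using the first inequality, then Lemma~\ref{lem:single}, and then the second inequality, we find
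\begin{align*}
m_t\big(\lambda;\HH_\tau(p_y)-\HH_{\hat\tau}(q_y)\big)&\leq m_t\big(\pi;\HH_\tau(p_y)-\HH_{\hat\tau}(q_{yz})\big)\\
&\leq m_t\big(\pi;\HH_\tau(p_{yz})-\HH_{\hat\tau}(q'_z)\big)\\
&\leq m_t\big(\lambda';\HH_\tau(p'_z)-\HH_{\hat\tau}(q'_z)\big).\qedhere
\end{align*}
\end{proof}

\subsection{Necessary conditions for the parameters}

The threshold at order $1/2$ arises because a conditionally mixing channel can read part of $A$ before deciding how to use an entangled state.

\begin{proposition}\label{prop:qnec}
The triple $(t,\tau,\hat\tau)$ of an exponential quantum conditional entropy $\HH$ is admissible.
\end{proposition}
\begin{proof}
Let $q=\sum_i\lambda_iq_i$. Forgetting the record gives $\bigoplus_i\lambda_i\rho_{q_i}\rleq\rho_q$. Measuring $B$ with the Kraus operators $\diag(\lambda_iq_i/q)^{1/2}$ gives
\begin{equation}\label{eq:measure}
\psi_q\rleq\bigoplus_i\lambda_i\psi_{q_i}.
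\end{equation}
So $\HH_\tau$ is $t$-concave and $\HH_{\hat\tau}$ is $(-t)$-concave. Both pairs are admissible by Proposition~\ref{prop:nec}.

To prove~\eqref{eq:couple}, let $d\leq d'$ be powers of two and put $\epsilon=1/d$. Writing $u_d$ for the uniform vector of length $d$, consider the concatenated vectors
\[
\xi=(1-\epsilon,\ \epsilon u_d),\qquad\eta=(\epsilon,\ (1-\epsilon)u_{d'}),\qquad\zeta=\big((1-\epsilon)^2,\ \epsilon(1-\epsilon)u_{d'},\ \epsilon u_{d'}\big),
\]
and let $x=\rho_{u_{d'}}\psi_\eta$. We use $x$ in two ways. By~\eqref{eq:measure} and~\eqref{eq:cancel},
\[
x\rleq(1-\epsilon)1\oplus\epsilon\rho_{u_{d'}}\rleq\rho_{(1-\epsilon,\,\epsilon u_{d'})}.
\]
Moreover, $u_d$ majorizes $\eta$, so $\psi_\eta\rleq\psi_{u_d}$ by Lemma~\ref{lem:dual}. Together with~\eqref{eq:cancel}, this gives
\[
\rho_{u_d}\,x\rleq\rho_{u_{d'}} .
\]
Both conversions end with trivial side information, so both have $\mc T=\Tr$. We may therefore apply them blockwise to the two blocks of $\rho_\xi\,x$, and obtain $\rho_\xi\,x\rleq\rho_\zeta$. Hence
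\begin{equation}\label{eq:test}
\log d'-\HH_{\hat\tau}(\eta)\leq\HH_\tau(\zeta)-\HH_\tau(\xi).
\end{equation}

Let $d\to\infty$ with $\log d'/\log d\to s\geq1$. After division by $\log d$, the R\'enyi entropies of the three vectors are uniformly bounded and have the following limits, where $r=\alpha/(1-\alpha)$:
\[
\begin{array}{c|ccc}
&\alpha<1&\alpha=1&\alpha>1\\\hline
\xi&(1-r)_+&0&0\\
\zeta&(s-r)_+&0&0\\
\eta&s&s&\min\{s,w\}
\end{array}
\]
For $\alpha<1$ we have $(s-r)_+-(1-r)_+=(s-w)_+$. By dominated convergence, \eqref{eq:test} becomes~\eqref{eq:couple}. This part of the argument did not use that $\HH$ is exponential. Applying it to $\HH^*$ gives the exchanged inequality.
\end{proof}

\subsection{The general form of quantum conditional entropies}

We call an entropy $\mathbb G$ a \emph{component} of $\HH$ if $\HH=c\,\mathbb G+(1-c)\mathbb G'$ for some entropy $\mathbb G'$ and some $c\in(0,1]$.

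\begin{theorem}[Quantum conditional entropies]\label{th:quantum}
\leavevmode
\begin{enumerate}[(i)]
\item Every quantum conditional entropy is an average of exponential ones. The restriction of the representing Radon measure to nonzero exponents is unique.
\item The restrictions of exponential quantum conditional entropies to split states are exactly the functions $H_{t,\tau,\hat\tau}$ with admissible triples. Every classical conditional entropy with one stage extends to a quantum conditional entropy.
\item There are quantum conditional entropies with $\HH_{00}+\HH_{11}=\HH_{10}+\HH_{01}$ such that $\HH_{00}$ has no component in common with $\HH_{10}$ or with $\HH_{01}$. Hence the quantum conditional entropies do not form a simplex.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Propositions~\ref{prop:exist} and~\ref{prop:unique}, applied to $M_{\rm q}$.

\smallskip\noindent\textbf{Part (ii).} By Propositions~\ref{prop:qsuff} and~\ref{prop:qnec}, it remains to extend an exponential entropy $\Gamma$ of $M_{\rm s}$ to one of $M_{\rm q}$.

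Order the group of formal quotients of $M_{\rm q}$ by declaring $y/x$ positive if $xz\rleq yz$ for some $z$, and identify equivalent elements. Then $u$ is an order unit. Suppose that $x$ and $y$ are split and $xz\rleq yz$. Choose $k$ with $1\rleq zu^k$ and $z\rleq u^k$. For every $N$,
\[
x^N\rleq x^Nzu^k\rleq y^Nzu^k\rleq y^Nu^{2k},
\]
so $\Gamma(x)\leq\Gamma(y)$. Thus $\Gamma$ is a monotone homomorphism on the subgroup generated by $M_{\rm s}$. A monotone real homomorphism on a subgroup containing an order unit extends to the whole partially ordered abelian group~\cite[Chapter 4]{goodearl}. We obtain a quantum conditional entropy $\HH$ extending $\Gamma$.

Let $\mu$ represent $\HH$ as in (i). Restriction to $M_{\rm s}$ is continuous, preserves exponents, and sends $\mu$ to a measure representing $\Gamma$. By Proposition~\ref{prop:unique} for $M_{\rm s}$, this measure agrees with $\delta_\Gamma$ on nonzero exponents. If the exponent of $\Gamma$ is nonzero, then $\mu$-almost every exponential entropy restricts to $\Gamma$. If it is zero, then $\mu$ is carried by exponent zero, and $\HH$ is itself exponential.

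Finally, $(t,\tau,\delta_0)$ is admissible whenever $(t,\tau)$ is. The classical conditional entropies that have a quantum extension thus form a compact convex set containing $K_1$. By Theorem~\ref{th:main}, it contains them all.

\smallskip\noindent\textbf{Part (iii).} Write $\omega\sim\rho$ if the two states have the same support and the same marginal on $B$. Conditionally mixing channels preserve this relation. So if $\mathbb G$ is monotone, then so is $\mathbb G^\sharp(\rho)=\sup_{\omega\sim\rho}\mathbb G(\omega)$.

Let $H$ be the von Neumann entropy and put $F(\rho)=\sup_{\omega\sim\rho}H(\omega)$. Product states show that $F$ is superadditive. It is subadditive because $H$ is, and because the marginals of any $\omega\sim\rho_1\otimes\rho_2$ satisfy $\omega_i\sim\rho_i$. The four functions
\begin{equation}
\begin{aligned}
\HH_{00}(\rho)&=H(\rho)-H(\rho^*),&\qquad\HH_{10}(\rho)&=F(\rho)-H(\rho^*),\\
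\HH_{01}(\rho)&=H(\rho)-F(\rho^*),&\HH_{11}(\rho)&=F(\rho)-F(\rho^*)
\end{aligned}
\end{equation}
are therefore additive. They are normalized and satisfy the stated identity.

Since $H(\rho^*)=H(\rho_B)$, the function $\HH_{00}$ is the von Neumann conditional entropy, which is monotone. Hence $\HH_{10}=\HH_{00}^\sharp$ is monotone, and so is $\HH_{01}=\HH_{10}^*$ by Lemma~\ref{lem:dual}.

To treat $\HH_{11}$, let $\Pi$ be the support projection of $\rho$ and let $\psi_{ABC}$ be a purification. By the Schmidt decomposition across $AC:B$, the positive operators with the same support as $\rho^*$ are the $\Tr_B[W\psi]$ with $W>0$ on $B$. By the Schmidt decomposition across $AB:C$, such an operator has marginal $\psi_C$ exactly when $\Pi(1_A\otimes W)\Pi=\Pi$. Its nonzero spectrum is that of $W^{1/2}\rho_BW^{1/2}$. So $F(\rho^*)$ depends only on $\Pi$ and $\rho_B$. Therefore $\HH_{11}=\HH_{01}^\sharp$, and this function is monotone too.

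The measures $(\tau,\hat\tau)$ in~\eqref{eq:two} are $(\delta_1,\delta_1)$ for $\HH_{00}$, $(\delta_0,\delta_1)$ for $\HH_{10}$, and $(\delta_1,\delta_0)$ for $\HH_{01}$. They depend affinely on the entropy and are point masses, so every component has the same measures. This rules out common components.

If the quantum conditional entropies formed a simplex, their unique representing measures would satisfy $\mu_{00}\leq\mu_{10}+\mu_{01}$. Then $\mu_{00}\wedge\mu_{10}$ or $\mu_{00}\wedge\mu_{01}$ would be nonzero, and after normalization it would represent a common component. This is a contradiction.
\end{proof}

\appendix[Causal processing and iterated distributions]

In this appendix, we match the order on $M_n$ with the operations in Definition~\ref{def:ce}.

\begin{proof}[Proof of Lemma~\ref{lem:ident}]
The map $P\mapsto[P]$ is surjective and multiplicative, and it is unchanged by embeddings and conditional permutations. It therefore suffices to show that causal channels move $[P]$ upwards, and that $[P]\rleq[Q]$ implies $\HH(P)\leq\HH(Q)$ for every conditional entropy.

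\smallskip\noindent\textbf{Step 1: Causal channels are monotone.} For sources on common alphabets, we have
\begin{equation}\label{eq:forget}
\bigoplus_i\lambda_i[P_i]\rleq\Big[\sum_i\lambda_iP_i\Big].
\end{equation}
For $n=0$, this is the majorization property of sums of sorted vectors. For $n\geq1$, it follows by induction if we couple $(i,y_1)$ with $y_1$.

A causal channel consists of a channel $D_1(y'|y)$ on the first stage, followed by a causal channel $D^{yy'}$ on the remaining stages. Let $Q$ be its output and put $\pi(y,y')=P_{Y_1}(y)D_1(y'|y)$. Then $Q_{y'}=\sum_y\pi(y|y')D^{yy'}(P_y)$. By induction and~\eqref{eq:forget},
\[
\bigoplus_y\pi(y|y')[P_y]\rleq\bigoplus_y\pi(y|y')\big[D^{yy'}(P_y)\big]\rleq[Q_{y'}],
\]
so $[P]\rleq[Q]$.

\smallskip\noindent\textbf{Step 2: The converse.} Embed all sources in a common alphabet for $X$. Call a map a \emph{simulation} if it has the form
\[
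\mc S(P)(\cdot,y')=\sum_yD(y'|y)\,S_{yy'}P(\cdot,y),
\]
where $y$ and $y'$ are $n$-tuples, $D$ is causal and each $S_{yy'}$ is doubly stochastic.

For $n\geq1$, a simulation cannot decrease a conditional entropy. Indeed, first apply the causal channel that outputs $(y_k,y_k')$ at stage $k$, and at the last stage also outputs a permutation drawn from a Birkhoff decomposition of $S_{yy'}$. Apply this permutation to $X$. Then discard everything except $y'$, which is again causal.

We claim that if $\bigoplus_i\lambda_i[P_i]\rleq[Q]$, then $Q=\sum_i\lambda_i\mc S_i(P_i)$ for some simulations $\mc S_i$. For $n=0$, this is the Hardy--Littlewood--P\'olya theorem. For $n\geq1$, there is a coupling $\pi$ of $\lambda_iP_{i,Y_1}(y)$ and $Q_{Y_1}(y')$ with
\[
\bigoplus_{i,y}\pi(i,y|y')\,[(P_i)_y]\rleq[Q_{y'}].
\]
By induction, $Q_{y'}=\sum_{i,y}\pi(i,y|y')\,\mc S_{iyy'}((P_i)_y)$ for some simulations $\mc S_{iyy'}$. Let $\mc S_i$ draw $y'$ from $\pi(y'|i,y)$ at the first stage and then apply $\mc S_{iyy'}$, with arbitrary choices on branches of probability zero. This proves the claim. Its case with a single term completes the proof.
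\end{proof}

\end{document}
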